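# Stochastic Scheduling of Forests on Any Number of Processors: Approximation Schemes and the Limits of Highest Level First

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ tasks with independent random processing times and tree-like precedence constraints, to be scheduled on $m$ identical processors so as to minimize the expected makespan. For an in-forest of i.i.d. exponential tasks, the Highest Level First (HLF) rule is optimal when $m=2$ (Chandy and Reynolds, 1975) and asymptotically optimal for each fixed $m$ (Papadimitriou and Tsitsiklis, 1987). For unrestricted $m$, the best guarantee we know of is Graham's factor $2-1/m$. We show that the problem has an efficient randomized approximation scheme. More strongly, a fixed priority list, computed from one transportation problem, has expected makespan $\mathrm{OPT}+O(\sqrt{\mathrm{OPT}\log \mathrm{OPT}})$, where $\mathrm{OPT}$ is the value of the best adaptive policy. This bound is uniform in $m$ and in the forest, and it holds for non-identical distributions with bounded mean residual life. HLF has no such guarantee: its asymptotic worst-case ratio over all $m$ is exactly $1+1/e$. Finally, we give an approximation scheme for the preemptive scheduling of out-forests of i.i.d. exponential tasks.

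**Index Terms:** Stochastic scheduling, precedence constraints, expected makespan, list scheduling, approximation schemes.

## I. Introduction

Assembly operations and parallel computations often consist of tasks that feed into one another along a tree. When all tasks take unit time, Hu [1] showed that it is optimal, on any number of processors, to serve the tasks farthest from the root first. This rule is called Highest Level First (HLF).

Chandy and Reynolds [2] introduced the stochastic version, in which the processing times are i.i.d. exponential. They proved that HLF minimizes the expected makespan on two processors, and that it can fail to do so on three. No efficient optimal policy is known beyond two processors (see [3, Ch. 15]). This raises two questions. Can a nearly optimal policy be computed in polynomial time for every number of processors? And how much can HLF lose?

The difficulty is that random times cannot simply be replaced by their means when the number $m$ of processors is large. A schedule ends with the slowest of many paths, so its length is governed by large deviations. Two tasks of the same level may then differ greatly in urgency, depending on how their paths overlap with those of other tasks.

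We address this through a deterministic relaxation in which each task has two numbers: its mean, and a label that stands for the random time still needed once the task starts. The labels are chosen so that every task is critical with probability proportional to its mean.

We answer both questions. First, the relaxation is within $O(\sqrt{\mathrm{OPT}\log\mathrm{OPT}})$ of the adaptive optimum, and serving tasks in the order of their labels attains this bound. For exponential tasks this gives an efficient approximation scheme. Second, the asymptotic worst-case ratio of HLF is exactly $1+1/e$. We then extend the approximation scheme to out-forests, with preemption allowed.

**Related Work:** The two-processor theorem of [2] was strengthened by Bruno [4], and extended to level-dependent distributions by Pinedo and Weiss [5] and Frostig [6]. For out-forests, Coffman and Liu [7] proved that a greedy policy is optimal when the subtrees satisfy certain embedding conditions. Graham's bound [8] holds for each realization, so every list policy is a $(2-1/m)$-approximation. Polylogarithmic approximations for forests are known on unrelated processors [9], [10].

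The closest work is that of Papadimitriou and Tsitsiklis [11]. For i.i.d. times under a mild condition on their distribution, they proved that the ratio of HLF to the optimum tends to one as $n\to\infty$ with $m$ fixed. Theorem 2 shows that this convergence is not uniform in $m$, and Theorem 1 gives a policy for which it is.

Several of our tools come from elsewhere. Choosing additive weights so that each alternative is the largest with a prescribed probability is semi-discrete optimal transport [12]. Balancing criticality probabilities is also known in the setting of planned lead times, where there is no processor constraint [13, Ch. 19], [14]. Lemma 1 uses the entropy method for self-bounding functions [15], and Lemma 4 follows the classical argument for in-trees [1], [16].

## II. System Model and Problem Formulation

### A. Tasks and Policies

There are $m$ identical processors and a set $V$ of $n$ tasks, which are the vertices of an acyclic precedence graph. The graph is an *in-forest* if each task has at most one immediate successor, and an *out-forest* if each task has at most one immediate predecessor. A task is *ready* if it is unfinished and all its predecessors are finished. Running tasks count as ready.

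The processing times $X_v>0$ are independent, with known means $\mu_v$, and we can sample from their distributions. We assume bounded mean residual life, and choose the time unit so that

$$E[X_v-t\mid X_v>t]\le 1\qquad\text{whenever } t\ge0 \text{ and } \Pr(X_v>t)>0. \tag{1}$$

In particular $\mu_v\le1$. Condition (1) holds for all distributions with increasing hazard rate and mean at most one. The *exponential model* is the case in which every $X_v$ is exponential with mean one.

**Definition 1.** A *policy* assigns ready tasks to processors using only the history observed so far and independent randomness. It may leave processors idle. Policies are non-preemptive unless stated otherwise.

**Definition 2.** A *priority policy* gives each task a fixed priority that strictly decreases along arcs. A free processor always takes a waiting ready task of highest priority. In the preemptive version, the ready tasks of highest priority are served at all times.

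In an in-forest, the *level* of $v$ is the number of tasks on the path from $v$ to its root. HLF uses levels as priorities and breaks ties arbitrarily.

### B. Main Problem

Let $C(\pi)$ be the time at which policy $\pi$ completes the last task. Our problem is

$$\textit{Main Problem (MP):}\qquad \mathrm{OPT}\triangleq\inf_\pi E[C(\pi)].$$

When all $X_v$ are exponential, every result below also holds with the infimum taken over preemptive policies.

### C. Remarks on the Main Problem

For $U\subseteq V$ write $X(U)=\sum_{v\in U}X_v$ and $\mu(U)=\sum_{v\in U}\mu_v$, and let $W=\mu(V)$. Let $P_v$ be the largest value of $X(Q)$ over directed paths $Q$ that start at $v$. Define

$$L(U)\triangleq\max_{v\in U}P_v,\qquad \Lambda(U)\triangleq E[L(U)],$$

with $L(\emptyset)=0$. Every schedule has length at least $X(V)/m$ and at least $L(V)$, so

$$\mathrm{OPT}\ge\max\{W/m,\ \Lambda(V)\}. \tag{2}$$

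Throughout the paper,

$$T\triangleq\max\{\mathrm{OPT},9\},\qquad \sigma\triangleq\sqrt{T\ln T}.$$

In the exponential model, (2) gives $\mathrm{OPT}\ge E[\max_vX_v]\ge\ln n$. It also shows that no path has more than $\mathrm{OPT}$ tasks. By memorylessness, MP is then a finite Markov decision problem whose states are the sets of finished and running tasks. It can therefore be solved exactly in time exponential in $n$.

## III. Deterministic Relaxation and Statement of Main Results

### A. Deterministic Relaxation

Fix a failure probability $\delta\in(0,1)$. Let $\eta=\min\{1,m/W\}$, so that $\eta\ge1/n$ and $\eta\ge 1/T$. Let $N$ be the least positive integer with $8(N+1)^n e^{-N\eta^2/512}\le\delta$. It is polynomial in $n$ and $\ln(1/\delta)$.

> **Algorithm 1**
>
> 1. Draw $N$ independent samples of all processing times. Let $P_v^j$ be the value of $P_v$ in sample $j$.
> 2. Solve the following linear program, which is the dual of a transportation problem:
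> $$\min\ \frac1N\sum_{j=1}^N z_j+\sum_{v\in V}\frac{\mu_v}{W}\,y_v\qquad\text{s.t.}\quad z_j+y_v\ge P_v^j\ \text{ for all } j,v. \tag{3}$$
> 3. Let $s$ be the $\lceil\eta N/2\rceil$-th smallest of the $z_j$. Output the labels $q_v=y_v+s$.

Order the tasks as $v_1,\dots,v_n$ by non-increasing label, and put $B_i=\{v_1,\dots,v_i\}$. Lemma 2 shows that this order respects the precedence constraints. Let $\pi_{\rm det}$ be the non-preemptive priority policy with this order.

For the analysis we cap the labels by setting $\bar q_v=\min\{q_v,\Lambda(V)\}$. In the relaxed system, one processor of speed $m$ serves the tasks in the above order. Task $v$ has size $\mu_v$ and is followed by a fixed delay $\bar q_v$. The makespan of this system is

$$\textit{Relaxed Problem (RP):}\qquad C_{\rm det}\triangleq\max_{1\le i\le n}\Big(\frac{\mu(B_i)}m+\bar q_{v_i}\Big).$$

### B. Main Results

**Theorem 1.** *Consider any in-forest satisfying (1), and any $m$. With probability at least $1-\delta$ over the samples of Algorithm 1,*

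$$C_{\rm det}-7\sigma\ \le\ \mathrm{OPT}\ \le\ E[C(\pi_{\rm det})]\ \le\ C_{\rm det}+15\sigma .$$

*In particular, $E[C(\pi_{\rm det})]\le\mathrm{OPT}+22\sqrt{T\ln T}$.*

**Remark 1.** The error term depends on neither $n$ nor $m$. This matters because $\mathrm{OPT}$ can be of order $\ln n$, in which case an error of order $\sqrt{\mathrm{OPT}\ln n}$ would not be negligible.

**Corollary 1.** *For in-forests in the exponential model, a policy with expected makespan at most $(1+\varepsilon)\mathrm{OPT}$ can be found, with probability at least $1-\delta$, in time $f(\varepsilon)+\mathrm{poly}(n,\ln(1/\delta))$. The polynomial does not depend on $\varepsilon$.*

*Proof.* Since $\mathrm{OPT}\ge\ln n$, Theorem 1 suffices once $n$ exceeds some $n_0(\varepsilon)$. Smaller instances are solved exactly. ∎

The next theorem shows that levels cannot replace the labels.

**Theorem 2.** *For in-forests in the exponential model, preemptive and non-preemptive HLF satisfy*

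$$E[C(\mathrm{HLF})]\le(1+1/e)\,\mathrm{OPT}+10\sigma .$$

*There are instances with $\mathrm{OPT}\to\infty$ on which $E[C(\mathrm{HLF})]/\mathrm{OPT}\to1+1/e$, however ties are broken.*

The two theorems are proved in Sections IV and V. Out-forests are treated in Section VI.

## IV. Analysis of the Approximation Gap (Proof of Theorem 1)

We begin with two lemmas that hold for every precedence graph. They are proved in Appendices A and B.

**Lemma 1.**

(a) *For every $U$, each of the events $\{L(U)\ge\Lambda(U)+6\sigma\}$ and $\{L(U)\le\Lambda(U)-6\sigma\}$ has probability at most $T^{-2}$.*

(b) *For any family of at most $T^2$ sets $U_j$, we have $E[\max_j(L(U_j)-\Lambda(U_j))]\le6\sigma$.*

(c) *For any nested family of sets $U_j$, we have $E[\max_j(X(U_j)-\mu(U_j))]\le2m\sigma$.*

**Lemma 2.** *The labels are positive and strictly decrease along arcs. With probability at least $1-\delta$, they also satisfy both of the following.*

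(a) $E[\max_v(P_v-\bar q_v)]\le13\sigma$.

(b) *$\Lambda(U)\ge\min_{v\in U}q_v-6\sigma$ for every $U$ with $\mu(U)\ge m$.*

Part (a) says that the labels are large enough for all tasks at once. Part (b) says that they are not too large on any set that holds one time unit of work for the whole system. From now on we fix labels with these properties.

### A. Proof of $C_{\rm det}-7\sigma\le\mathrm{OPT}$

The following lower bound is proved in Appendix C.

**Lemma 3.** *For $0\le w<W$,*

$$\mathrm{OPT}\ge \frac wm-1+\min\{\Lambda(U):\ \mu(V\setminus U)\le w\}.$$

Fix $i$. If $\mu(B_i)<m$, then $\mu(B_i)/m+\bar q_{v_i}\le1+\mathrm{OPT}$ by (2).

Otherwise take $w=\mu(B_i)-m$. Every $U$ with $\mu(V\setminus U)\le w$ has $\mu(U\cap B_i)\ge m$. Lemma 2(b) then gives $\Lambda(U)\ge\Lambda(U\cap B_i)\ge q_{v_i}-6\sigma$. By Lemma 3,

$$\mathrm{OPT}\ge\frac{\mu(B_i)}m+\bar q_{v_i}-2-6\sigma .$$

Since $\sigma\ge2$, the claim follows.

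### B. Proof of $E[C(\pi_{\rm det})]\le C_{\rm det}+15\sigma$

The in-forest structure enters only through the next lemma, which is also proved in Appendix C.

**Lemma 4.** *Consider a priority policy on an in-forest, preemptive or not. Let $B(v)$ be the set of tasks whose priority is at least that of $v$. In every realization,*

$$C\le\max_v\big(X(B(v))/m+P_v\big).$$

For $\pi_{\rm det}$ this gives

$$C(\pi_{\rm det})\le C_{\rm det}+\frac1m\max_i\big(X(B_i)-\mu(B_i)\big)+\max_v(P_v-\bar q_v).$$

The last two terms have expectations at most $2\sigma$ and $13\sigma$, by Lemmas 1(c) and 2(a). This completes the proof of Theorem 1. ∎

## V. Proof of Theorem 2

Let $\theta=1-1/e$, so that $E[e^{\theta X_v}]=e$. If all tasks of a nonempty set $U$ have level at most $h$, Jensen's inequality gives

$$(1-1/e)\,\Lambda(U)\le\ln\sum_{v\in U}E[e^{\theta P_v}]\le h+\ln|U|. \tag{4}$$

### A. Upper Bound

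Let $V_h$ be the set of tasks of level $h$, and let $n_h$ be the number of tasks of level at least $h$. There are at most $T$ levels. Lemmas 4 and 1 give

$$E[C(\mathrm{HLF})]\le\max_h\big(n_h/m+\Lambda(V_h)\big)+8\sigma. \tag{5}$$

A term with $n_h<m$ is at most $1+\mathrm{OPT}$. Suppose $n_h\ge m$, and let $|V\setminus U|\le n_h-m$. Then $U$ contains $m$ tasks of level at least $h$, and hence at least $m/T$ tasks on a single level $h'\ge h$.

The longest of these tasks has expected duration at least $\ln(m/T)$. Its identity is independent of the processing times on lower levels, so the rest of its path has mean $h'-1$. Thus $\Lambda(U)\ge\ln(m/T)+h-1$, and Lemma 3 gives

$$\mathrm{OPT}\ge n_h/m+h+\ln(m/T)-3. \tag{6}$$

Therefore

$$\frac{n_h}m+\Lambda(V_h)\overset{(a)}{\le}\frac{n_h}m+h+\ln(mT)+\frac{\Lambda(V_h)}e\overset{(b)}{\le}\Big(1+\frac1e\Big)\mathrm{OPT}+3+2\ln T,$$

where (a) uses (4) and $n\le mT$, and (b) uses (6) and (2). Both $3$ and $2\ln T$ are at most $\sigma$, so (5) yields the upper bound.

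### B. Tightness

Let $h\to\infty$ and $m=\lceil e^{(e-2)h}\rceil$. The forest has two parts.

- Part $A$ consists of $\lfloor m/h\rfloor$ disjoint chains of $h$ tasks each.
- Part $B$ is one chain of $h$ tasks, together with $mh$ leaves that immediately precede its first task.

By (4), $\Lambda(A)\le eh+O(1)$. For fixed $x\in(1,e)$, a chain of $A$ is longer than $xh$ with probability at least

$$e^{-xh}\frac{(xh)^{h-1}}{(h-1)!}=e^{-(x-1-\ln x)h-O(\ln h)}.$$

Since $x-1-\ln x<e-2$, some chain is this long with probability tending to one. Hence $\Lambda(A)=(e+o(1))h$. Also, $\Lambda(B)=h+\ln(mh)+O(1)=(e-1+o(1))h$.

Give all of $A$ priority over all of $B$. Lemmas 4 and 1 show that

$$\mathrm{OPT}\le\max\{|A|/m+\Lambda(A),\ n/m+\Lambda(B)\}+8\sigma .$$

Since $n/m=h+O(1)$ and $\mathrm{OPT}\ge\Lambda(A)$, we get $\mathrm{OPT}=(e+o(1))h$.

The leaves of $B$ are the only tasks of level $h+1$. HLF serves nothing else until $mh-m+1$ of them are finished, which takes expected time at least $h-1$. It then needs time at least $L(A)$. So $E[C(\mathrm{HLF})]\ge(1+e-o(1))h$, and the ratio tends to $1+1/e$. ∎

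## VI. Extension to Out-Forests

In an out-forest the number of ready tasks can grow, and Lemma 4 fails. The labels remain useful because they supply deadlines.

**Theorem 3.** *Consider out-forests in the exponential model, with preemption allowed and $m$ part of the input. For each fixed $\varepsilon\in(0,1)$, a policy with expected makespan at most $(1+\varepsilon)\mathrm{OPT}$ can be found, with probability at least $1-\delta$, in time $n^{O(1/\varepsilon^2)}\,\mathrm{poly}(\ln(1/\delta))$.*

Fix $K=\lceil14/\varepsilon\rceil$. Instances of bounded size are solved exactly, so we assume that $n$ is large in terms of $K$. All $o(\cdot)$ terms refer to $n\to\infty$ with $K$ fixed, uniformly in the other parameters.

Let $D_0$ be the maximum of $n/m$, $\ln n$, and the largest number of tasks on a path. Then $D_0\le\mathrm{OPT}\le n$. For an integer $D\ge D_0$, put

$$R=\lceil D/K^2\rceil,\qquad\Delta=(K+1)R,\qquad D'=D+(8K+3)R .$$

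Given a map $\kappa:V\to\{0,\dots,K\}$, let $F_k=\kappa^{-1}(k)$. Let $F_{k,i}$ be the set of tasks of $F_k$ that have at least $iR$ predecessors, immediate or not, in $F_k$.

**Definition 3.** A *plan of horizon $D$* is a map $\kappa$ that is non-decreasing along arcs and satisfies the following.

- (P1) $|F_{k,i}|\le(K+3-i)\,mR$ for $0\le k<K$ and $0\le i\le K+3$.
- (P2) At most $mR$ tasks $v$ have $\kappa(v)=K$ or $\kappa(v)\Delta+q_v>D+2R$.

For $k<K$, the set $F_k$ is meant to run roughly during $[k\Delta,(k+1)\Delta]$. The set $F_K$ is left out. The next three lemmas are proved in Appendix D.

**Lemma 5.** *A plan of horizon $\lceil\mathrm{OPT}\rceil$ exists. For any given $D$, a plan can be found in time $n^{O(K^2)}$ if one exists.*

**Lemma 6.** *Given a plan of horizon $D$, set deadlines $d_v=\max\{D'-q_v,0\}$. There is an explicit policy $\pi_0$, which may leave tasks unfinished, that misses at most $2mR$ deadlines in expectation. It changes its assignment $O(n)$ times.*

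**Lemma 7.** *The policy $\pi_0$ can be converted into a policy that finishes all tasks and has expected makespan at most $E[\max_v(d_v+P_v)]+2R+O(1)$.*

*Proof of Theorem 3.* Find the least integer $D\in[D_0,n]$ that admits a plan. By Lemma 5, $D\le\lceil\mathrm{OPT}\rceil$. Since $\bar q_v\le q_v$ and $\bar q_v\le\mathrm{OPT}$, we have $d_v\le\max\{D',\mathrm{OPT}\}-\bar q_v$. By Lemmas 7 and 2(a), the expected makespan is at most

$$\max\{D',\mathrm{OPT}\}+13\sigma+2R+O(1)\le\Big(1+\frac{8K+5}{K^2}+o(1)\Big)\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}.\qquad\blacksquare$$

## VII. Conclusion

We showed that the in-forest problem of Chandy and Reynolds has an efficient randomized approximation scheme on any number of processors. One priority list is asymptotically optimal uniformly in $m$, whereas HLF can lose a factor $1+1/e$. The same labels give an approximation scheme for preemptive out-forests.

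The complexity of finding an exactly optimal policy for $m\ge3$ remains open. Our results also do not give approximation schemes for non-preemptive out-forests, or for tasks whose means are comparable to the makespan.

## Appendix A: Proof of Lemma 1

Let $Y=(X_v-c)^+$ with $c\ge0$. Condition (1) says that $\int_y^\infty\Pr(Y>s)\,ds\le\Pr(Y>y)$ for all $y\ge0$. Multiplying by $jy^{j-1}$ and integrating gives $E[Y^{j+1}]\le(j+1)E[Y^j]$. Hence

$$E[Y^j]\le j!\,E[Y]\qquad(j\ge1). \tag{7}$$

Let $\phi(x)=e^x-x-1$. We claim that for $|\lambda|\le1/4$,

$$E[e^{\lambda Y}\phi(-\lambda Y)]\le2\lambda^2E[Ye^{\lambda Y}]. \tag{8}$$

To see this, note that

$$e^{\lambda Y}\phi(-\lambda Y)=\int_0^Y\lambda^2ye^{\lambda y}\,dy=\sum_{j\ge2}\frac{(j-1)(\lambda Y)^j}{j!}.$$

If $\lambda\ge0$, (7) bounds the left side of (8) by $\lambda^2E[Y]/(1-\lambda)^2\le2\lambda^2E[Ye^{\lambda Y}]$. If $\lambda<0$, the left side is at most $\lambda^2E[Y^2]/2\le\lambda^2E[Y]$, while $E[Ye^{\lambda Y}]\ge E[Y]-|\lambda|E[Y^2]\ge E[Y]/2$. This proves (8).

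Let $Z=L(U)$, and let $Z_v$ be its value when $X_v$ is set to zero. With the other times fixed, $Z-Z_v=(X_v-c)^+$ for some $c\in[0,\infty]$. Moreover, $Z-Z_v$ is zero off a maximizing path and at most $X_v$ on it. Hence $\sum_v(Z-Z_v)\le Z$.

The modified logarithmic Sobolev inequality [15, Thm. 6.6] applies to any function $Z$ of independent variables and any functions $Z_v$ that do not depend on $X_v$. It states that

$$\lambda E[Ze^{\lambda Z}]-E[e^{\lambda Z}]\ln E[e^{\lambda Z}]\le\sum_vE\big[e^{\lambda Z}\phi(-\lambda(Z-Z_v))\big].$$

By (8), applied conditionally on the other times, the right side is at most $2\lambda^2E[Ze^{\lambda Z}]$. So $\psi(\lambda)=\ln E[e^{\lambda Z}]$ satisfies $\lambda\psi'-\psi\le2\lambda^2\psi'$. Equivalently, $(1/\lambda-2)\psi(\lambda)$ is non-increasing. Its limit at zero is $\Lambda(U)$, so $\psi(\lambda)\le\lambda\Lambda(U)/(1-2\lambda)$ for both signs of $\lambda$. Consequently

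$$\ln E\big[e^{\lambda(Z-\Lambda(U))}\big]\le4\lambda^2\Lambda(U)\le4\lambda^2T\qquad(|\lambda|\le1/4).$$

Take $|\lambda|=\sigma/(2T)$, which is at most $1/4$ because $T\ge9$. Then $4\lambda^2T=\ln T$ and $6\sigma|\lambda|=3\ln T$. Markov's inequality gives (a). Jensen's inequality bounds the expectation in (b) by $\ln(T^2\cdot T)/|\lambda|=6\sigma$.

Finally, (7) gives $\mathrm{Var}\,X(V)\le2W\le2mT$. Doob's $L^2$ inequality bounds the expectation in (c) by $2\sqrt{2mT}\le2m\sigma$. ∎

## Appendix B: Proof of Lemma 2

By linear programming duality for (3), there is a flow $x_{jv}\ge0$ such that

$$\sum_vx_{jv}=\frac1N,\qquad \sum_jx_{jv}=\frac{\mu_v}W,\qquad z_j+y_v=P_v^j\ \text{ whenever } x_{jv}>0.$$

Suppose $u$ precedes $v$, and choose $j$ with $x_{jv}>0$. Then $z_j+y_v=P_v^j<P_u^j\le z_j+y_u$, so $q_u>q_v$.

The samples have two further properties.

- At least $\eta N/2$ samples have $z_j\le s$. In each of them, $P_v^j\le q_v$ for all $v$. In particular the labels are positive.
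- Let $\mu(U)\ge m$. At least $\eta N$ samples send flow to $U$, and fewer than $\eta N/2$ samples have $z_j<s$. So in at least $\eta N/2$ samples, some $v\in U$ has $P_v^j\ge q_v$.

Each of these events states that the vector $(P_v)$ lies inside, or outside, a product of lower half-lines, where whole lines are allowed. Such products cut out at most $S=(N+1)^n$ subsets of any $N$ points. The Vapnik–Chervonenkis inequality [17, Thm. 12.5] bounds by $8Se^{-N\gamma^2/32}$ the probability that some member of such a class has empirical and true probabilities more than $\gamma$ apart.

Take $\gamma=\eta/4$, and note that $\eta/4\ge1/(4T)>T^{-2}$. With probability at least $1-\delta$, fresh processing times satisfy

$$\Pr(P_v\le q_v\text{ for all }v)>T^{-2}, \tag{9}$$

$$\Pr(P_v\ge q_v\text{ for some }v\in U)>T^{-2}\quad\text{for all $U$ with }\mu(U)\ge m. \tag{10}$$

Part (b) follows from (10) and the upper tail bound in Lemma 1(a).

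For part (a), let $G_k=\{v:\lceil\bar q_v\rceil=k\}$. At most $T+1$ of these sets are nonempty. We claim that $\Lambda(G_k)\le k+6\sigma$. This is immediate if $k\ge\Lambda(V)$. Otherwise $q_v\le k$ on $G_k$, and the claim follows from (9) and the lower tail bound in Lemma 1(a). Therefore

$$\max_v(P_v-\bar q_v)\le1+6\sigma+\max_k\big(L(G_k)-\Lambda(G_k)\big).$$

Lemma 1(b) completes the proof. ∎

## Appendix C: Proofs of Lemmas 3 and 4

### A. Proof of Lemma 3

Fix a non-preemptive policy, and list the tasks in the order in which it starts them, with a fixed rule for ties. Let $S$ be the longest initial part of this list with $\mu(S)\le w$. Let $t^*$ be the start time of the next task, and let $U=V\setminus S$. Then $\mu(S)>w-1$.

Whether $v\in S$ is determined when $v$ starts, so this event is independent of $X_v$. Hence $E[X(S)]=E[\mu(S)]\ge w-1$. At time $t^*$, at most $m-1$ tasks of $S$ are still running. By (1), each has conditional expected residual time at most one. Thus $E[X(S)]\le mE[t^*]+m-1$, which gives $E[t^*]\ge w/m-1$.

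The set $U$ contains all successors of its members, and none of its tasks is served before $t^*$. So $C\ge t^*+L(U)$. Given the history at $t^*$, the times in $U$ have their original joint law, and the conditional mean of $L(U)$ is $\Lambda(U)$. Taking expectations proves the lemma.

Now let the tasks be exponential and the policy preemptive. Let $t^*$ be the first time at which the set $S$ of finished tasks has $\mu(S)>w-1$. Then $\mu(S)\le w$. A task in service finishes at rate $1/\mu_v$, so the total mean of the finished tasks minus the total service given is a martingale. Optional stopping gives $mE[t^*]\ge w-1$. By memorylessness, the residual times in $U=V\setminus S$ have their original joint law, and we conclude as before. ∎

### B. Proof of Lemma 4

The set $B(v)$ contains all predecessors of its members, and each completion makes at most one new task ready. So the number of ready tasks in $B(v)$ never increases. Let $\tau_v$ be the first time at which it is at most $m$. Before $\tau_v$ all processors serve $B(v)$, so $\tau_v\le X(B(v))/m$.

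At time $\tau_v$, every ready task of $B(v)$ receives a processor. Afterwards, a task of $B(v)$ becomes ready only when one of its predecessors releases a processor. Hence no ready task of $B(v)$ waits after $\tau_v$.

It follows that $v$ finishes by time $\max\{\tau_v,r_v\}+X_v$, where $r_v$ is the time at which it becomes ready. Start from the last task to finish. While $r_v>\tau_v$, move to an immediate predecessor that finishes at $r_v$. The task $v$ at which we stop satisfies $C\le\tau_v+P_v$. ∎

## Appendix D: Proofs of Lemmas 5–7

Let $\rho=D^{2/3}$, so that $\rho=o(R)$. The *root path* of $v$ runs from its root to $v$. Call $v$ *regular* if every initial segment $Q$ of its root path satisfies $\big|X(Q)-|Q|\big|\le\rho$. All predecessors of a regular task are regular.

By Kolmogorov's inequality, a given task is irregular with probability at most $D/\rho^2$. Since $n\le mD$,

$$E[\text{number of irregular tasks}]\le mD^{2/3}=o(mR). \tag{11}$$

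### A. Proof of Lemma 5

Let $D=\lceil\mathrm{OPT}\rceil$ and run an optimal policy. Let $U_k$ be the set of tasks unfinished at time $k\Delta$. Consider four events.

1. $C\le D+R$.
2. At most $mR/2$ tasks are irregular.
3. For all $k<K$ and $0\le i\le K+1$, at most $(K+3-i)mR$ tasks finish in the interval $(k\Delta+(i-1)R,\ (k+1)\Delta]$.
4. For all $k<K$ with $U_k\ne\emptyset$, we have $C\ge k\Delta+\Lambda(U_k)-6\sigma$.

By Markov's inequality, the first event has probability at least $1/(K^2+1)$. Each of the others has probability $1-o(1)$. For the second, use (11). For the third, the number of completions is dominated by a Poisson variable of mean $(K+2-i)mR$, and Chebyshev's inequality applies. For the fourth, use memorylessness and Lemma 1(a).

Fix an outcome in which all four events occur. Set $\kappa(v)=K$ if $v$ is irregular. Otherwise set $\kappa(v)=k$, where $v$ finishes in $(k\Delta,(k+1)\Delta]$. Here $k<K$, because $K\Delta\ge D+R$. The map $\kappa$ is non-decreasing along arcs.

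Let $v\in F_{k,i}$ with $k<K$. The first task of $F_k$ on the root path of $v$ finishes after $k\Delta$. At least $iR$ tasks follow it on this path, and by regularity they take time at least $iR-2\rho\ge(i-1)R$. So $v$ finishes in the interval of event 3, which is empty for $i\ge K+2$. This proves (P1).

For nonempty $U_k$, events 1 and 4 give $\Lambda(U_k)\le D+R+6\sigma-k\Delta$. By Lemma 2(b), fewer than $m$ tasks of $U_k$ have $k\Delta+q_v>D+R+12\sigma$. We have $F_k\subseteq U_k$ and $12\sigma\le R$. Hence the count in (P2) is at most $Km+mR/2\le mR$.

To find a plan, observe that (P1) and (P2) involve $O(K^2)$ counters with values in $\{0,\dots,n\}$. The contribution of $v$ to these counters depends only on $\kappa(v)$ and on the number of its predecessors with the same value of $\kappa$. For each $v$ and each such pair, compute all counter vectors attainable on the subtree of $v$, combining the children one at a time. Combine the roots in the same way. This takes time $n^{O(K^2)}$. ∎

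### B. Proof of Lemma 6

*Surrogate times.* If $v$ has an irregular predecessor, set $Y_v=1$. Otherwise let $Y_v$ be the value nearest to $X_v$ for which the root path $Q$ of $v$ satisfies $\big|Y(Q)-|Q|\big|\le\rho$. Then $Y_v=X_v$ for regular tasks, and $0<Y_v\le X_v+1$ for all tasks. Moreover,

$$\big|Y(Q)-|Q|\big|\le2\rho\quad\text{for every directed path }Q. \tag{12}$$

A policy can simulate a schedule for the times $Y_v$ without anticipation. If all predecessors of $v$ are regular, the allowed interval for $Y_v$ is known when $v$ starts. The processor abandons $v$ if its service reaches the upper limit, and idles until the lower limit if $v$ finishes too early. For any other task, the processor idles. A regular task is really finished when it finishes in the simulation.

The policy $\pi_0$ simulates $F_0,\dots,F_{K-1}$ in turn. Within $F_k$ it uses preemptive priority by *height*. The height $h_v$ is the largest number of tasks on a path in $F_k$ that starts at $v$.

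By (P1), (11) and Chebyshev's inequality, with probability $1-o(1)$ we have

$$Y(F_{k,i})\le(K+4-i)\,mR\qquad\text{for all }k<K,\ i\le K+3. \tag{13}$$

We show that under (13) each $F_k$ takes time at most $(K+8)R$.

Restrict attention to $F_k$ and restart the clock at zero. Call an instant before its completion *slack* if fewer than $m$ tasks are ready, and *full* otherwise. The *lag* of a ready task is the total time so far during which no task on its root path in $F_k$ was served. Lag accumulates only at full instants.

*Step 1: at a slack instant $t$, a ready task $v$ with positive lag has $h_v\le4\rho+2$.*

Let $s\le t$ be the end of the last period in which the root path of $v$ waited, and let $u$ be the task on that path that was waiting. From $s$ to $t$ the path from $u$ to $v$ is served continuously. By (12),

$$t-s\le h_u-h_v+1+2\rho.$$

Just before $s$, there were $m$ running tasks of height at least $h_u$. Their subtrees are disjoint, and by (12) none of these subtrees is finished before $s+h_u-1-2\rho$. Since $t$ is slack, $t-s\ge h_u-1-2\rho$. The two inequalities prove Step 1.

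Put $r=6\rho+2$. Every path in the subtree of such a task $v$ has $Y$-length at most $r$. All ready tasks are served at slack instants, so this subtree is finished after $r$ more units of slack time.

*Step 2: bounding the full time.*

Let $t_0$ be the supremum of the slack instants at which all lags are at most $R$, or zero if there are none. Let $t$ be such an instant, or zero. By (12), every task unfinished at $t$ has at least $t-R-2\rho-1\ge t-2R$ predecessors in $F_k$.

These tasks therefore lie in $F_{k,i}$, where $i=\max\{0,\lfloor t/R\rfloor-2\}$. Here $i\le K+2$, because $F_{k,K+3}$ is empty. Also $t<(i+3)R$. By (13),

$$t+\frac{\text{work remaining at }t}{m}\le(K+7)R .$$

By continuity this also holds at $t_0$. So $t_0$ plus the full time after $t_0$ is at most $(K+7)R$.

*Step 3: the slack time after $t_0$ is at most $(K+7)r\le R$.*

Otherwise there are slack instants $t_1<\dots<t_{K+8}$ after $t_0$ with more than $r$ units of slack time between consecutive ones. At $t_{j+1}$, some ready task has lag greater than $R$. The task on its root path that was ready at $t_j$ had lag zero then, since otherwise Step 1 shows that its subtree would be finished. So more than $R$ units of full time lie between $t_j$ and $t_{j+1}$. Summing over $j$ contradicts Step 2.

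Thus, under (13), the simulation of $F_k$ ends by time

$$(k+1)(K+8)R\le k\Delta+(8K+1)R.$$

Every regular task not counted in (P2) then finishes by $D'-q_v$. By (11) and $n\le K^2mR$, the expected number of missed deadlines is at most $mR+o(mR)\le2mR$. The assignment changes only when a task finishes, in reality or in the simulation. ∎

### C. Proof of Lemma 7

We first allow processor sharing, in which each task is served at a rate of at most one and the rates sum to at most $m$. We follow $\pi_0$ on a virtual clock $\vartheta(t)$. An unfinished task $v$ is *overdue* once $\vartheta(t)\ge d_v$.

Let $a(t)$ be the minimum of $m$ and the number of ready overdue tasks. Serve $a(t)$ of these tasks at rate one, and advance the virtual clock at rate $1-a(t)/m$. Each task that $\pi_0$ serves at time $\vartheta(t)$ is served at rate $1-a(t)/m$, unless it is overdue or finished. These rates are feasible.

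Whenever the virtual clock moves, all ready overdue tasks are served. So every task is either finished or has received at least its service under $\pi_0$ up to time $\vartheta(t)$. In particular, we always have the information needed to follow $\pi_0$.

Let $\Omega=\int a(t)\,dt$. A task can become overdue only if $\pi_0$ misses its deadline, and overdue tasks finish at total rate $a(t)$. Therefore $E[\Omega]\le2mR$.

Let $t_v$ be the first time at which $\vartheta$ reaches $d_v$. On the root path of the last task to finish, let $v$ be the last task whose predecessors are all finished by $t_v$. The root has this property, so $v$ exists. From $t_v$ on, the ready task of this path is always overdue, and it waits only while $a(t)=m$. Hence

$$C\le t_v+P_v+\frac1m\int_{t_v}^\infty a(t)\,dt=d_v+P_v+\frac\Omega m .$$

Taking expectations gives the bound with processor sharing.

To remove the sharing, use time slices of length $1/n$. In each slice, deliver the service prescribed by the current rates using McNaughton's wrap-around rule [18]. Then advance the shared schedule by one slice, or up to its first change of rates if that comes earlier. Any excess service is harmless. The rates change $O(n)$ times and each change wastes at most one slice, so the makespan grows by $O(1)$. ∎
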